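\documentclass{amsart}
\usepackage{amssymb, mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[parfill]{parskip}
\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Lemma}[subsection]{Lemma}
\newtheorem{Corollary}[subsection]{Corollary}
\newtheorem{Proposition}[subsection]{Proposition}
\newtheorem*{IntroA}{Theorem \ref{thm.picard}}
\newtheorem*{IntroB}{Theorem \ref{thm.maps}}
\newtheorem*{IntroC}{Theorem \ref{thm.linear}}
\theoremstyle{definition}
\newtheorem{Definition}[subsection]{Definition}
\newtheorem{Examples}[subsection]{Examples}

\newcommand{\BT}{\mathcal{BT}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathcal{E}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\supp}{supp}

\title[A Picard theorem for Drinfeld's symmetric spaces]{A Picard theorem for Drinfeld's symmetric spaces and the linearity of their morphisms}
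\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32P05; Secondary 14G22, 32H25, 11F85}

\begin{document}

\begin{abstract}
Let $\Omega^{r}$ be Drinfeld's symmetric space over a local field with $q$ residue classes. We show that a holomorphic map from $\Omega^{r}$ to the projective line which omits $q+2$ values factors through a linear projection onto $\Omega^{2}$. In positive characteristic the number $q+2$ is best possible. We deduce that every non-constant holomorphic map $\Omega^{r} \to \Omega^{s}$ is linear, which extends Berkovich's theorem on automorphisms. If the two spaces belong to different local fields, every holomorphic map either factors through a projection onto $\Omega^{2}$ or is linear up to Frobenius.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Drinfeld's symmetric spaces \cite{Dri74}, \cite{Dri76} take the place of bounded symmetric domains in non-archimedean geometry. They uniformize Drinfeld modular varieties, the varieties of Mustafin \cite{Mus78}, and certain Shimura varieties. A morphism between two quotients by torsion-free discrete groups lifts to a holomorphic map between the spaces themselves. It is therefore a basic problem to find all such maps.

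Let $K$ be a non-archimedean local field with $q$ residue classes and $C$ the completion of its algebraic closure. For $r \geq 2$, the space $\Omega^{r} = \Omega^{r}_{K}$ consists of the points of $\PP^{r-1}(C)$ that lie on no $K$-rational hyperplane. Each surjective linear map $K^{r} \to K^{s}$ with $s \geq 2$ induces a holomorphic map $\Omega^{r} \to \Omega^{s}$, and the question is whether there are other non-constant ones.

The answer is known for \textbf{automorphisms}. Berkovich \cite{Ber95} proved that the automorphism group of $\Omega^{r}$ is $\mathrm{PGL}(r,K)$, and derived Mustafin's rigidity conjecture from this. Alon \cite{Alo} found the automorphisms of products of the one-dimensional spaces $\Omega^{2}$. The algebraic analogue of $\Omega^{r}$ over a finite field has been studied by R\'emy, Thuillier and Werner \cite{RTW13}, by Kurul and Werner \cite{KW}, and by Langer \cite{Lan19}. Langer showed that its separable dominant endomorphisms are linear, and that there are inseparable ones which do not even extend to projective space. Over a local field a holomorphic map may be transcendental, and to our knowledge the non-invertible maps have not been determined, even for $r=s=2$.

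The present paper solves this problem. The main step is a theorem of Picard type. Call a holomorphic map on $\Omega^{r}$ \textbf{degenerate} if it factors through a linear projection $\Omega^{r} \to \Omega^{2}$. Degenerate functions may omit infinitely many values; the projections themselves omit $\PP^{1}(K)$. The other functions omit very few.

\begin{IntroA}
A non-degenerate holomorphic map $\Omega^{r} \to \PP^{1}$ omits at most $q+1$ values. The cross-ratio of any four distinct omitted values has absolute value $1$.
\end{IntroA}

No growth condition is imposed. The bound is attained for all $r \geq 3$ whenever $K$ has positive characteristic. For rational functions the statement concerns pencils of hypersurfaces with many completely reducible members, which have been studied in characteristic zero in \cite{FY07}, \cite{PY08}, \cite{Yuz09}; see \ref{rem.pencils}.

Now let $L \subset C$ be a second local field. A map into $\Omega^{s}_{L}$ provides many functions that omit $\PP^{1}(L)$, and comparing them yields:

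\begin{IntroB}
Each non-degenerate holomorphic map $\Omega^{r}_{K} \to \Omega^{s}_{L}$ has the form $(\xi_{1}^{n} : \ldots : \xi_{s}^{n})$. Here $n$ is $1$ or a power of $\mathrm{char}(K)>0$, the field $L^{1/n}$ is contained in $K$, and the $\xi_{i}$ are $K$-rational linear forms, linearly independent over $L^{1/n}$.
\end{IntroB}

For $L=K$ the degenerate maps can be found too, and we get the complete answer.

\begin{IntroC}[the case $L=K$]
Each non-constant holomorphic map $\Omega^{r}_{K} \to \Omega^{s}_{K}$ is induced by a surjective $K$-linear map $K^{r} \to K^{s}$.
\end{IntroC}

Thus every non-constant endomorphism of $\Omega^{r}$ is an automorphism, and every map $\Omega^{r} \to \Omega^{s}$ with $s>r$ is constant. Both assertions are false for bounded symmetric domains. As applications we treat maps from $\Omega^{r}$ and its quotients to algebraic curves (\ref{cor.curves}, \ref{cor.invariant}), morphisms between quotients (\ref{cor.quotients}), and products (\ref{cor.products}).

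The proofs use the description of the invertible functions on $\Omega^{r}$ through their slopes on the Bruhat-Tits building, due to van der Put \cite{vdP82} for $r=2$ and to Gekeler \cite{Gek20} in general. If an invertible function $u$ omits the value $c$, then $\lvert u \rvert$ cannot pass through $\lvert c \rvert$ in the interior of an edge. On the other hand, a triangle around which $\lvert u \rvert$ decreases twice is the start of an infinite strip of such triangles, and the edges of this strip pass through all small absolute values (Proposition \ref{prop.strip}). A function with many omitted values must therefore avoid such triangles, and we show that this forces it to be degenerate.

\section{Background}

\subsection{} We fix a non-archimedean local field $K$ of arbitrary characteristic, with valuation ring $O$, uniformizer $\pi$ and residue field $\FF_{q}$. Let $C$ be the completion of an algebraic closure of $K$, and let $\val = -\log_{q}\lvert \cdot \rvert \colon C^{*} \to \QQ$ be its valuation, with $\val(\pi)=1$. All analytic spaces are taken over $C$, and a \textbf{holomorphic map} is a morphism of rigid-analytic spaces over $C$. A map \textbf{omits} a value if no $C$-valued point is mapped to it. A \textbf{unit} is a holomorphic function without zeroes.

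\subsection{} Let $V$ be a $K$-vector space of dimension $r \geq 2$. The points of $\Omega = \Omega(V)$ are the injective $K$-linear maps $\omega \colon V \to C$, up to scaling by $C^{*}$. We regard the elements $\xi$ of $V$ as linear forms in $\omega$, so that quotients $\xi/\eta$ of non-zero elements are units on $\Omega$. A basis of $V$ identifies $\Omega$ with $\Omega^{r}_{K}$.

For a subspace $E \subset V$ of dimension at least $2$, restriction defines a surjective holomorphic map $\pr_{E} \colon \Omega(V) \to \Omega(E)$. A holomorphic map on $\Omega$ is \textbf{degenerate} if it equals $g \circ \pr_{E}$ with $\dim E = 2$ and $g$ holomorphic. Constant maps are degenerate, and so are all maps if $r=2$.

\subsection{} The vertices of the Bruhat-Tits building $\BT$ are the homothety classes $[\Lambda]$ of $O$-lattices in $V$. Put $\bar{\Lambda} = \Lambda/\pi\Lambda$. For $v = [\Lambda]$ and a subspace $W \subset \bar{\Lambda}$, we let $v_{W}$ be the class of the pre-image of $W$ in $\Lambda$. Then $v_{W}=v$ if $W=0$ or $W = \bar{\Lambda}$. The other $v_{W}$ are the neighbors of $v$, and the simplices containing $v$ correspond to the flags in $\bar{\Lambda}$.

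The points of the realization of $\BT$ are the homothety classes of norms on $V$, where $[\Lambda]$ is the class of the $\lvert K \rvert$-valued norm with unit ball $\Lambda$. The \textbf{building map} $\lambda$ sends $\omega \in \Omega$ to the class of the norm $\xi \mapsto \lvert \omega(\xi) \rvert$. Its image is the set $\BT(\QQ)$ of points with rational barycentric coordinates.

\subsection{} We write $\PP(V)$ and $\PP(\bar{\Lambda})$ for the sets of one-dimensional subspaces, which we call \textbf{points}. A \textbf{line} is the set of points in a two-dimensional subspace. For $x \in \PP(\bar{\Lambda})$, put
\[
	B_{\Lambda}(x) = \{ K\xi \mid \xi \in \Lambda \setminus \pi\Lambda \text{ reduces to a generator of } x \}.
\]
These compact open sets form a partition of $\PP(V)$.

A \textbf{distribution} on $\PP(V)$ is a finitely additive $\ZZ$-valued function $\mu$ on the compact open subsets. Its \textbf{mass} is $\mu(\PP(V))$, and its \textbf{support} is the complement of the largest open set on which it vanishes identically. If the support lies in a closed subset, then $\mu$ is the direct image of a distribution on that subset. We write $\delta_{\xi}$ for the Dirac distribution at $K\xi$, and $\mathbf{D}^{0}(\PP(V))$ for the group of distributions of mass $0$.

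We will use the following facts about units.

\begin{Theorem}[van der Put for $r=2$; Gekeler] \label{thm.units}
Let $u$ be a unit on $\Omega$.
\begin{enumerate}[label=$\mathrm{(\roman*)}$]
\item There is a function $h_{u}$ on $\BT(\QQ)$, affine on each simplex, such that $\val u(\omega) = h_{u}(\lambda(\omega))$ for all $\omega \in \Omega$.
\item There is a unique $\mu_{u} \in \mathbf{D}^{0}(\PP(V))$ such that, for all $v=[\Lambda]$ and all subspaces $W \subset \bar{\Lambda}$,
\[
	h_{u}(v_{W}) - h_{u}(v) = \sum_{x \in \PP(W)} \mu_{u}(B_{\Lambda}(x)).
\]
\item The homomorphism $u \mapsto \mu_{u}$ is onto $\mathbf{D}^{0}(\PP(V))$ and has kernel $C^{*}$. It maps $\xi/\eta$ to $\delta_{\xi}-\delta_{\eta}$.
\end{enumerate}
Moreover, bounded holomorphic functions on $\Omega$ are constant.
\end{Theorem}

Part (i) is \cite{Gek20}, Theorems 1.5 and 1.6, which go back to \cite{Gek22}. For (ii) and (iii) see \cite{Gek20}, Section 2 and Theorems 3.11 and 4.16; our $\mu_{u}$ is the negative of the distribution attached there to the van der Put transform of $u$. The last assertion is \cite{Gek20}, Proposition 3.4.

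\subsection{} Given a unit $u$ and a vertex $v = [\Lambda]$, we put $m_{u,\Lambda}(x) = \mu_{u}(B_{\Lambda}(x))$ for $x \in \PP(\bar{\Lambda})$. Subscripts are dropped when they are clear. For a subspace $W$, let $m(W)$ be the sum of the integers $m(x)$ with $x \in \PP(W)$. Thus
\begin{equation} \label{eq.slope}
	h_{u}(v_{W}) = h_{u}(v) + m(W), \qquad m(\bar{\Lambda}) = 0.
\end{equation}
We call $v$ \textbf{active} for $u$ if $m$ is not identically zero, that is, if $h_{u}$ takes a different value at some neighbor of $v$. Then $m$ takes both positive and negative values.

Let $\pi\Lambda \subset \Lambda' \subset \Lambda$ be lattices and $\rho \colon \bar{\Lambda}' \to \bar{\Lambda}$ the natural map, with image $U = \Lambda'/\pi\Lambda$. For $x \in \PP(U)$, the set $B_{\Lambda}(x)$ is the disjoint union of the $B_{\Lambda'}(x')$ with $\rho(x') = x$. Hence
\begin{equation} \label{eq.refine}
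	m_{\Lambda}(x) = \sum_{\rho(x') = x} m_{\Lambda'}(x') \qquad (x \in \PP(U)).
\end{equation}

\begin{Lemma} \label{lem.support}
Let $E \subset V$ have dimension $2$. A unit $u$ factors through $\pr_{E}$ if and only if $\mu_{u}$ is supported on the line $\PP(E)$.
\end{Lemma}

\begin{proof}
Let $g$ be a unit on $\Omega(E)$. Then $h_{g \circ \pr_{E}}([\Lambda]) = h_{g}([\Lambda \cap E])$. Let $\Lambda_{x} \subset \Lambda$ be the pre-image of $x \in \PP(\bar{\Lambda})$. If $x$ lies in the image of $\Lambda \cap E$, then $\Lambda_{x} \cap E$ is the pre-image of $x$ in $\Lambda \cap E$. Otherwise $\Lambda_{x} \cap E = \pi(\Lambda \cap E)$. By \ref{thm.units}(ii), $\mu_{g \circ \pr_{E}}$ is therefore the direct image of $\mu_{g}$ under $\PP(E) \subset \PP(V)$.

Conversely, if $\mu_{u}$ is supported on $\PP(E)$, it is the direct image of some $\mu_{g}$, by \ref{thm.units}(iii) for $E$. Then $u/(g \circ \pr_{E})$ is constant, by \ref{thm.units}(iii) for $V$.
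\end{proof}

\section{Units with a third omitted value}

\begin{Lemma} \label{lem.crossing}
If the unit $u$ omits $c \in C^{*}$, there are no adjacent vertices $v,w$ with
\[
	h_{u}(v) < \val(c) < h_{u}(w).
\]
\end{Lemma}

\begin{proof}
The function $u-c$ is a unit, and $h_{u-c} = \min(h_{u}, \val(c))$ wherever $h_{u} \neq \val(c)$. Given such $v$ and $w$, the function $h_{u-c}$ would equal $\val(c)$ on the part of the edge near $w$. Being affine, it would equal $\val(c)$ on the whole edge. But $h_{u-c}(v) = h_{u}(v) < \val(c)$.
\end{proof}

\begin{Lemma} \label{lem.active}
If the non-constant unit $u$ omits $c \in C^{*}$, there is an active vertex $v$ with $h_{u}(v) = \val(c)$. In particular, the values of $h_{u}$ at vertices lie in $\val(c) + \ZZ$.
\end{Lemma}

\begin{proof}
As $\mu_{u} \neq 0$, there are active vertices. Each of them has a neighbor where $h_{u}$ is larger by at least $1$ and a neighbor where it is smaller by at least $1$, and these are again active. So $h_{u}$ is unbounded in both directions. Since $\BT$ is connected, there are adjacent vertices $v,w$ with $h_{u}(v) \leq \val(c) < h_{u}(w)$. Then $v$ is active, and $h_{u}(v) = \val(c)$ by \ref{lem.crossing}. The last assertion follows from \eqref{eq.slope}.
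\end{proof}

\begin{Lemma} \label{lem.line}
Let the unit $u$ omit $1$, and let $v = [\Lambda]$ satisfy $h_{u}(v)=0$. Let $x,y \in \PP(\bar{\Lambda})$ be such that $m_{u}(x) > 0 > m_{u}(y)$, and put $W = x+y$.
\begin{enumerate}[label=$\mathrm{(\roman*)}$]
\item We have $m_{u}(W) = 0$.
\item Let $c$ be an omitted value with $\lvert c \rvert = 1$. Then $h_{u-c}(v) = 0$, and there is a point $z_{c} \in \PP(W)$ with $m_{u-c}(z_{c}) > 0$ and $m_{u}(z_{c}) = 0$.
\item If $c,c'$ are as in $\mathrm{(ii)}$ and $\lvert c-c' \rvert = 1$, then $z_{c} \neq z_{c'}$. Hence the omitted values of absolute value $1$ lie in at most $q-1$ residue classes.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The vertex $v_{W}$ (which is $v$ if $r=2$) is adjacent to $v_{x}$ and to $v_{y}$, and $h_{u}(v_{x}) > 0 > h_{u}(v_{y})$. By \ref{lem.crossing}, $h_{u}(v_{W})$ is neither negative nor positive.

(ii) On the edge from $v$ to $v_{x}$ we have $h_{u}>0$ except at $v$. Hence the affine function $h_{u-c}$ vanishes on this edge, and $h_{u-c}(v)=0$. The edge from $v_{W}$ to $v_{x}$ gives $h_{u-c}(v_{W})=0$ in the same way. So $m_{u-c}(W)=0$. Now $h_{u-c}(v_{y}) = h_{u}(v_{y}) < 0$, that is, $m_{u-c}(y)<0$. Thus $m_{u-c}(z_{c})>0$ for some $z_{c} \in \PP(W)$. Above the vertex $v_{z_{c}}$ we have $\lvert u-c \rvert < 1$, so $\lvert u \rvert = 1$ there, and $m_{u}(z_{c})=0$.

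(iii) The inequalities $\lvert u-c \rvert < 1$ and $\lvert u-c' \rvert < 1$ exclude each other. The line $\PP(W)$ has $q-1$ points besides $x$ and $y$.
\end{proof}

Assertion (i) corresponds to the multinet condition of Falk and Yuzvinsky \cite{FY07}. For the rest of this section we assume $r \geq 3$.

\begin{Definition}
An \textbf{oriented triangle} is a triple $([\Lambda_{0}], [\Lambda_{1}], [\Lambda_{2}])$ with
\[
	\Lambda_{0} \subsetneq \Lambda_{1} \subsetneq \Lambda_{2} \subsetneq \pi^{-1}\Lambda_{0}.
\]
Cyclic permutations of oriented triangles are oriented triangles. Those with first vertex $v = [\Lambda]$ are the $(v, v_{U}, v_{W})$ with $0 \subsetneq U \subsetneq W \subsetneq \bar{\Lambda}$. An oriented triangle $(v_{0},v_{1},v_{2})$ is \textbf{rising} for $u$ if $h_{u}(v_{0}) < h_{u}(v_{1}) < h_{u}(v_{2})$.
\end{Definition}

\begin{Proposition} \label{prop.strip}
If $(v_{0},v_{1},v_{2})$ is rising for the unit $u$, then $u$ takes every value $c \in C^{*}$ with $\val(c) > h_{u}(v_{0})$.
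\end{Proposition}

\begin{proof}
Put $v = v_{2}$ and write $(v_{2},v_{0},v_{1}) = (v, v_{U}, v_{W})$. At $v$ we have
\[
	m(W) - m(U) = h_{u}(v_{1}) - h_{u}(v_{0}) > 0,
\]
so there is $x \in \PP(W)$ with $m(x) > 0$. Put $v_{3} = v_{x}$. As $\dim W \geq 2$, the triple $(v, v_{x}, v_{W}) = (v_{2},v_{3},v_{1})$ is an oriented triangle. Its cyclic permutation $(v_{1},v_{2},v_{3})$ is rising, since $h_{u}(v_{3}) = h_{u}(v_{2}) + m(x)$.

Repeating this step, we get vertices $v_{0}, v_{1}, v_{2}, \dots$ such that each $(v_{i},v_{i+1},v_{i+2})$ is rising. The numbers $t_{i} = h_{u}(v_{i})$ increase by positive integers, so the open intervals $(t_{i}, t_{i+2})$ cover $(t_{0}, \infty)$. Since $v_{i}$ and $v_{i+2}$ are adjacent, the result follows from \ref{lem.crossing}.
\end{proof}

\begin{Lemma} \label{lem.collinear}
Let the unit $u$ omit $1$, and let $v = [\Lambda]$ satisfy $h_{u}(v)=0$. If $v$ is not the first vertex of a rising triangle, the support of $m_{u,\Lambda}$ lies on a line.
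\end{Lemma}

\begin{proof}
We may assume that $v$ is active, and fix a point $x$ with $m(x)>0$. Let $\PP(W)$ be a line through $x$ that contains a second point of the support. If $m$ were non-negative on $\PP(W)$, we would have $0 < m(x) < m(W)$, and $(v,v_{x},v_{W})$ would be rising. So $m$ takes a negative value on $\PP(W)$, and $m(W)=0$ by \ref{lem.line}(i). If $N$ is the number of these lines, then
\[
	0 = m(\bar{\Lambda}) = m(x) + \sum_{W} \big( m(W) - m(x) \big) = (1-N)\, m(x).
\]
Therefore $N=1$.
\end{proof}

\section{The Picard theorem}

We first pass from the conclusion of \ref{lem.collinear} to a global statement.

\begin{Proposition} \label{prop.global}
Let $r \geq 3$, let $u$ be a unit, and let $v$ be an active vertex. Suppose that the support of $m_{u,\Lambda}$ lies on a line for each lattice $\Lambda$ with $h_{u}([\Lambda]) = h_{u}(v)$. Then $u$ is degenerate.
\end{Proposition}

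\begin{proof}
(i) Call a lattice $\Lambda$ \textbf{good} if $[\Lambda]$ is active and $h_{u}([\Lambda]) = h_{u}(v)$. Then the support of $m_{\Lambda}$ has at least two points and lies on a line. So it spans a two-dimensional subspace $W_{\Lambda} \subset \bar{\Lambda}$, and $m_{\Lambda}(W_{\Lambda}) = 0$.

(ii) Let $v = [\Lambda_{0}]$. Given a good lattice $\Lambda_{n}$, let $\Lambda_{n+1} \subset \Lambda_{n}$ be the pre-image of $W_{\Lambda_{n}}$. By \eqref{eq.slope}, $h_{u}([\Lambda_{n+1}]) = h_{u}(v)$. By \eqref{eq.refine}, each point in the support of $m_{\Lambda_{n}}$ is the image under $\rho$ of a point in the support of $m_{\Lambda_{n+1}}$. Hence $\Lambda_{n+1}$ is good, and $\rho$ maps $W_{\Lambda_{n+1}}$ isomorphically onto $W_{\Lambda_{n}}$.

It follows that the non-empty compact sets
\[
	\{ (e_{1},e_{2}) \in \Lambda_{n} \times \Lambda_{n} \mid e_{1},e_{2} \text{ reduce to a basis of } W_{\Lambda_{n}} \}
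\]
decrease with $n$. Choose $(e_{1},e_{2})$ in their intersection, and put $M = Oe_{1}+Oe_{2}$ and $E = Ke_{1}+Ke_{2}$. Then $\Lambda_{n} \cap E = M$ and $\Lambda_{n+1} = M + \pi\Lambda_{n}$, so that $\Lambda_{n} = M + \pi^{n}\Lambda_{0}$.

(iii) We claim:
\begin{equation} \label{eq.claim}
	\text{If $\Lambda \cap E = M$, then $\Lambda$ is good and $W_{\Lambda}$ is the image of $M$.}
\end{equation}
This holds for the $\Lambda_{n}$. Any lattice $\Lambda$ with $\Lambda \cap E = M$ contains some $\Lambda_{n}$, and all lattices in between meet $E$ in $M$. So it suffices to pass from $\Lambda'$ to $\Lambda$, where $\pi\Lambda \subset \Lambda' \subset \Lambda$, both lattices meet $E$ in $M$, and the claim holds for $\Lambda'$.

As $M$ is a direct summand of both lattices, $\rho$ maps $W_{\Lambda'}$ isomorphically onto the image $\bar{M}$ of $M$ in $\bar{\Lambda}$. Put $U = \Lambda'/\pi\Lambda$. By \eqref{eq.refine}, we have $m_{\Lambda}(\rho(x')) = m_{\Lambda'}(x')$ for $x' \in \PP(W_{\Lambda'})$, and $m_{\Lambda}$ vanishes at the other points of $\PP(U)$. Thus $m_{\Lambda}(U) = 0$, which gives $h_{u}([\Lambda]) = h_{u}([\Lambda']) = h_{u}(v)$. Moreover, the support of $m_{\Lambda}$ contains two points of $\PP(\bar{M})$. So $\Lambda$ is good with $W_{\Lambda} = \bar{M}$, and \eqref{eq.claim} is shown.

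(iv) Let $\xi \in V \setminus E$. Extend $e_{1}, e_{2}, \xi$ to a basis of $V$, and let $\Lambda$ be its $O$-span. For $\eta \in \xi + \pi\Lambda$ and $n \geq 0$, we get a basis of the lattice $\Lambda'' = \Lambda + O\pi^{-n}\eta$ upon replacing $\xi$ with $\pi^{-n}\eta$. Hence $\Lambda'' \cap E = M$, and the point $x \in \PP(\bar{\Lambda}'')$ defined by $\pi^{-n}\eta$ does not lie in the image of $M$. By \eqref{eq.claim}, $\mu_{u}$ takes the value $0$ on the ball
\[
	B_{\Lambda''}(x) = \{ K\zeta \mid \zeta \in \eta + \pi^{n+1}\Lambda \}.
\]
Each compact open subset of the neighborhood $\{ K\eta \mid \eta \in \xi + \pi\Lambda\}$ of $K\xi$ is a finite disjoint union of such balls. So $K\xi \notin \supp \mu_{u}$. Thus $\mu_{u}$ is supported on $\PP(E)$, and \ref{lem.support} applies.
\end{proof}

\begin{Theorem} \label{thm.picard}
A non-degenerate holomorphic map $f \colon \Omega \to \PP^{1}$ omits at most $q+1$ values. The cross-ratio of any four distinct omitted values has absolute value $1$.
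\end{Theorem}

\begin{proof}
(i) Necessarily $r \geq 3$. Let $S$ be the set of omitted values, and suppose that $\# S \geq 3$. Choose any three elements of $S$ and move them to $0,1,\infty$ by a fractional linear transformation. Then $f$ is a non-degenerate unit that omits $1$.

(ii) By \ref{lem.active} there is an active vertex at which $h_{f}$ vanishes. By \ref{prop.global} there is then a vertex $w = [\Lambda]$ with $h_{f}(w)=0$ such that the support of $m_{f,\Lambda}$ lies on no line. By \ref{lem.collinear}, $w$ is the first vertex of a rising triangle. Now \ref{prop.strip} shows that $f$ takes all values $c$ with $0 < \lvert c \rvert < 1$. The same applies to $1/f$. Hence each $c \in S \setminus \{0,\infty\}$ has absolute value $1$. As the three elements in (i) were arbitrary, this proves the assertion on cross-ratios.

(iii) For distinct $c,c' \in S \setminus \{0,\infty\}$, the number $(c-c')/c$ is a cross-ratio of $0, \infty, c, c'$. So $\lvert c-c' \rvert = 1$, and \ref{lem.line}(iii), applied at $w$, gives $\# S - 2 \leq q-1$.
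\end{proof}

\begin{Examples} \label{ex.sharp}
Let $r \geq 3$, and let $\xi, \eta, \zeta \in V$ be linearly independent.

(i) Suppose that $\mathrm{char}(K) > 0$, so that $\FF_{q} \subset K$. Put
\[
	f = \frac{\xi^{q} - \xi\zeta^{q-1}}{\eta^{q} - \eta\zeta^{q-1}}.
\]
This is the quotient of two coordinates of the inseparable Cremona map in \cite{Lan19}. For $c \in \FF_{q}$, the numerator of $f-c$ is $\prod_{b \in \FF_{q}} (\xi - c\eta - b\zeta)$. So $f$ omits the $q+1$ points of $\PP^{1}(\FF_{q})$. It is non-degenerate by \ref{lem.support}, as the support of $\mu_{f}$ contains $K\xi$, $K(\xi-\zeta)$ and $K\eta$. The bound in \ref{thm.picard} is therefore sharp.

(ii) Suppose that $\mathrm{char}(K)=0$ and that $K$ contains the cube roots of unity. The Hesse pencil $(\xi^{3}+\eta^{3}+\zeta^{3})/(3\xi\eta\zeta)$ is non-degenerate and omits $\infty$ and the three cube roots of unity. For $K = \QQ_{3}(\sqrt{-3})$ these are again $q+1$ values.
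\end{Examples}

\subsection{} \label{sub.lift} In the next corollary and in \ref{cor.quotients} we work with Berkovich spaces. The Berkovich space of $\Omega$ is contractible. Indeed, $\Omega$ has a semistable formal model with dual complex $\BT$ (\cite{Dri76}, \cite{Mus78}), and so it admits a deformation retraction onto $\BT$ by \cite{Ber99}, Section 5. Holomorphic maps on $\Omega$ therefore lift along topological coverings.

\begin{Corollary} \label{cor.curves}
Let $Y$ be the complement of $n$ points in a smooth connected projective curve $\bar{Y}$ of genus $g$ over $C$. Suppose that $g \geq 2$, or $g=1$ and $n \geq 1$, or $g=0$ and $n \geq q+2$. Then each holomorphic map $f \colon \Omega \to Y$ is degenerate.
\end{Corollary}

\begin{proof}
By \ref{thm.picard} we may assume that $g \geq 1$, and also that $f$ is non-constant.

(i) We first show, by a standard argument, that $\bar{Y}$ is a Tate or Mumford curve. Choose a projective line through two points of $\Omega$ with different images. Its intersection $D$ with $\Omega$ is the complement in $\PP^{1}$ of a compact set of $C$-valued points, namely of a continuous image of $\PP(V)$. Hence $D$ is connected and simply connected, and bounded holomorphic functions on $D$ are constant (\cite{FvdP04}, Proposition 2.7.9).

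Embed $\bar{Y}$ into its Jacobian $J$. The universal covering $G$ of $J$ is an extension of an abelian variety $B$ with good reduction by a torus \cite{BL84}. Lift $f|_{D}$ to $G$, and project to $B$. The residue fields at the points of $D$ are rational over $\bar{\FF}_{q}$, and the reduction of $B$ contains no rational curve. So $D$ is mapped into the union of the residue classes of closed points. These are disjoint open unit polydiscs, and therefore $D \to B$ is constant.

Since $f(D)$ contains a disc of $\bar{Y}$, the invariant differentials of $J$ that come from $B$ vanish on that disc, and hence on $\bar{Y}$. But invariant differentials of $J$ restrict injectively to $\bar{Y}$. So $B=0$, as asserted.

(ii) The universal covering of $\bar{Y}$ is now the complement in $\PP^{1}$ of two points if $g=1$, and of an infinite set if $g \geq 2$ (\cite{FvdP04}, Chapter 5). By \ref{sub.lift}, $f$ lifts to it. The lift omits infinitely many values; for $g=1$, these include the pre-images of a point of $\bar{Y} \setminus Y$. So it is degenerate by \ref{thm.picard}, and the same holds for $f$.
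\end{proof}

\begin{Corollary} \label{cor.invariant}
Let $Y$ be as in \ref{cor.curves}, and let $\Gamma \subset \mathrm{GL}(V)$ be a subgroup that stabilizes no two-dimensional subspace. Then each $\Gamma$-invariant holomorphic map $\Omega \to Y$ is constant.
\end{Corollary}

\begin{proof}
Otherwise the map is $g \circ \pr_{E}$ with $g$ non-constant. The irreducible components of its fibers are cut out by hyperplanes $\xi = c\eta$, where $\xi,\eta$ is a basis of $E$ and $c \notin K$. Any such hyperplane determines $E$, which is the smallest subspace of $V$ whose $C$-span contains $\xi - c\eta$. Hence $\Gamma$ stabilizes $E$, a contradiction.
\end{proof}

For example, a connected Drinfeld modular variety $\Gamma \backslash \Omega^{r}$ of rank $r \geq 3$ has no non-constant morphism to the complement of $q+2$ points in $\PP^{1}$, whatever its level.

\section{Holomorphic maps between symmetric spaces}

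\subsection{} \label{sub.setup} Let $L \subset C$ be a subfield which is a local field for the induced absolute value, with $q_{L}$ residue classes, and let $s \geq 2$. A holomorphic map $\varphi \colon \Omega \to \Omega^{s}_{L}$ has homogeneous coordinates that are units on $\Omega$, for instance those with last entry $1$. Let $\EE$ be their $L$-span. It has dimension $s$, and each of its non-zero elements is a unit.

If $u,u' \in \EE$ are non-zero, then $u/u'$ is constant or omits all of $\PP^{1}(L)$. From \ref{thm.picard} and \ref{lem.support} we get:
\begin{equation} \label{eq.quotients}
	\text{$u/u'$ is degenerate, and the support of $\mu_{u/u'}$ lies on a line.}
\end{equation}
We are free to multiply all the coordinates by one nowhere vanishing homogeneous function on the cone over $\Omega$. This changes neither $\varphi$ nor the quotients $u/u'$.

\begin{Theorem} \label{thm.maps}
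Each non-degenerate holomorphic map $\varphi \colon \Omega \to \Omega^{s}_{L}$ has the form
\[
	\varphi = (\xi_{1}^{n} : \ldots : \xi_{s}^{n}).
\]
Here $n=1$ if $\mathrm{char}(K)=0$, and $n = p^{j}$ with $j \geq 0$ if $\mathrm{char}(K) = p > 0$. The field $L^{1/n}$ is contained in $K$, and $\xi_{1}, \dots, \xi_{s} \in V$ are linearly independent over $L^{1/n}$. Conversely, all such data define a holomorphic map $\Omega \to \Omega^{s}_{L}$.
\end{Theorem}

\begin{proof}
The converse is clear, as $\sum a_{i}\xi_{i}^{n} = (\sum a_{i}^{1/n}\xi_{i})^{n}$ for $a_{i} \in L$. So let $\varphi$ be non-degenerate, and fix $0 \neq u_{0} \in \EE$.

(i) By \ref{lem.support}, the $\mu_{u/u_{0}}$ are not all supported on one line. Hence there are $u_{1},u_{2} \in \EE$ such that $\alpha = \mu_{u_{1}/u_{0}}$ and $\beta = \mu_{u_{2}/u_{0}}$ are non-zero and supported on distinct lines $A$ and $B$. Having mass $0$, each of them has at least two points in its support. The support of $\alpha - \beta = \mu_{u_{1}/u_{2}}$ lies on a line and contains the non-empty sets $\supp(\alpha) \setminus B$ and $\supp(\beta) \setminus A$. This line differs from $A$ and from $B$, so each of the two sets is a single point. It follows that $A$ and $B$ meet, and that
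\[
	\alpha = n(\delta_{\eta_{1}} - \delta_{\eta_{0}}), \qquad \beta = n'(\delta_{\eta_{2}} - \delta_{\eta_{0}})
\]
with non-zero integers $n,n'$ and linearly independent $\eta_{0},\eta_{1},\eta_{2} \in V$. Put $P_{i} = K\eta_{i}$. The support of $\alpha-\beta$ cannot contain all three points $P_{i}$, so $n = n'$.

(ii) Let $0 \neq u \in \EE$. The distribution $\nu = \mu_{u/u_{0}} + n\delta_{\eta_{0}}$ has mass $n \neq 0$. We claim that its support $\Sigma$ is a single point.

For $i=0,1,2$, the support $\Sigma_{i}$ of $\nu - n\delta_{\eta_{i}} = \mu_{u/u_{i}}$ lies on a line. Let $I$ be the set of $i$ with $P_{i} \notin \Sigma_{i}$. If $i \in I$, then $\nu$ agrees with $n\delta_{\eta_{i}}$ near $P_{i}$, so $P_{i} \in \Sigma$ and $\Sigma_{i} = \Sigma \setminus \{P_{i}\}$. If $i \notin I$, then $\Sigma_{i} = \Sigma \cup \{P_{i}\}$.

Suppose that $\# I = 3$. A point of $\Sigma$ other than the $P_{i}$ would lie on all three sides of the triangle $P_{0}P_{1}P_{2}$, which is impossible. So $\nu$ would have mass $3n \neq n$. If $\# I = 2$ and $j \notin I$, then $\Sigma_{j}$ contains all three points $P_{i}$, which is also impossible. Hence there are two indices $j,k \notin I$; let $i$ be the third.

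If $\Sigma$ had more than one point, it would span a line containing $P_{j}$ and $P_{k}$. This line does not contain $P_{i}$. So $P_{i} \notin \Sigma$, whence $i \notin I$, and $\Sigma_{i} = \Sigma \cup \{P_{i}\}$ would lie on no line. This contradiction proves the claim.

(iii) Multiply the coordinates by $\eta_{0}^{n}/u_{0}$. By (ii) and \ref{thm.units}(iii), each non-zero element of $\EE$ is now of the form $c\xi^{n}$ with $c \in C^{*}$ and $0 \neq \xi \in V$. For $u_{0}+u_{1}$ this gives an identity
\[
	\eta_{0}^{n} + c_{1}\eta_{1}^{n} = c\xi^{n}
\]
of rational functions, with $c_{1} \neq 0$. If $n<0$, the left side has poles along two hyperplanes and the right side along only one. So $n>0$, and $\xi = a\eta_{0} + b\eta_{1}$ with $ab \neq 0$. Then $\binom{n}{i}$ vanishes in $C$ for $0<i<n$, and $n$ is as stated.

(iv) The $n$-th power map is now additive and injective. Hence
\[
	\EE' = \{ \ell \in V \otimes_{K} C \mid \ell^{n} \in \EE \}
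\]
is a vector space over $L^{1/n}$, and $\ell \mapsto \ell^{n}$ is a semilinear bijection $\EE' \to \EE$. Each element of $\EE'$ is a $C$-multiple of an element of $V$.

Let $c\xi$ and $c'\xi'$ be non-zero elements of $\EE'$ with $\xi,\xi' \in V$ independent. Their sum is a multiple of an element of $V$, so $c/c' \in K$. As $\EE'$ contains non-zero multiples of $\eta_{0}$ and $\eta_{1}$, it follows that $\EE' \subset cV$ for a single $c \in C^{*}$. After rescaling, $\EE' \subset V$. This implies $L^{1/n} \subset K$, and the $n$-th roots of the coordinates of $\varphi$ are the wanted $\xi_{i}$.
\end{proof}

Next we consider the case where both spaces have dimension one.

\begin{Proposition} \label{prop.ranktwo}
Let $r=2$, and let $f \colon \Omega \to \Omega^{2}_{L} = C \setminus L$ be holomorphic and non-constant. Then
\[
	q_{L} \leq q \qquad \text{and} \qquad \lvert L^{*} \rvert \subset \lvert K^{*} \rvert.
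\]
If equality holds in both, then $L=K$ and $f = \xi/\eta$ for a basis $\xi,\eta$ of $V$.
\end{Proposition}

\begin{proof}
(i) Let $\mathcal{G}$ be the set of the functions $af+b$ with $a \in L^{*}$ and $b \in L$. Each $g \in \mathcal{G}$ is a non-constant unit that omits $L$. Apply \ref{lem.active}, first with $c=1$ and then with arbitrary $c \in L^{*}$. We find that $h_{g}$ is integral at all vertices and that $\val(L^{*}) \subset \ZZ$. Further, \ref{lem.line}(iii) gives $q_{L}-1 \leq q-1$.

(ii) From now on suppose that $q_{L} = q$ and $\val(L^{*}) = \ZZ$. By \ref{lem.crossing}, $h_{g}$ changes by at most $1$ along each edge of the tree $\BT$. Let $v$ be active for $g$. After multiplying $g$ by an element of $L^{*}$, we may apply \ref{lem.line} at $v$. The points $x$, $y$ and $z_{c}$, where $c$ runs through representatives of the $q-1$ non-zero residue classes of $L$, then account for all $q+1$ neighbors of $v$. Undoing the scaling, we get:
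\begin{enumerate}[label=(\alph*)]
\item $h_{g}$ increases by $1$ toward exactly one neighbor of $v$, and decreases by $1$ toward exactly one;
\item for each other neighbor $w$ there is $c \in L^{*}$ with
\[
	h_{g}(w) = h_{g}(v) = \val(c) = h_{g-c}(v) < h_{g-c}(w).
\]
\end{enumerate}

(iii) For adjacent vertices $v,w$, let $T(v,w)$ be the set of vertices that are nearer to $w$ than to $v$. We claim that for all $g \in \mathcal{G}$,
\begin{equation} \label{eq.halftree}
	h_{g}(v) < h_{g}(w) \quad \Longrightarrow \quad h_{g}(t) \geq h_{g}(w) \ \text{ for all } t \in T(v,w).
\end{equation}
We use induction on the distance from $w$ to $t$, for all $g$, $v$, $w$ simultaneously. Let $t \neq w$, and let $w'$ be the neighbor of $w$ in the direction of $t$. The vertex $w$ is active for $g$, and by (a), $v$ is its only neighbor with a smaller value of $h_{g}$. If $h_{g}(w') > h_{g}(w)$, we apply the induction hypothesis to $g$, $w$, $w'$. Otherwise (b) provides $c$ with $h_{g}(w) = \val(c) = h_{g-c}(w) < h_{g-c}(w')$. The induction hypothesis for $g-c$, $w$, $w'$ gives $h_{g-c}(t) > \val(c)$. So $h_{g}(t) = \val(c) = h_{g}(w)$, and \eqref{eq.halftree} follows.

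(iv) Start at a vertex that is active for $f$, and follow the edges along which $h_{f}$ changes. By (a), they form a two-sided infinite path on which $h_{f}$ has slope $1$. Let $v$ lie on this path, and let $w$ be a neighbor off the path. With $c$ as in (b), \eqref{eq.halftree} gives $h_{f-c} > \val(c)$ on $T(v,w)$. So $h_{f} = \val(c) = h_{f}(v)$ there.

The path is the apartment of a basis $\xi,\eta$ of $V$. For a suitable ordering of the basis, $h_{f}$ and $h_{\xi/\eta}$ thus have the same slope along each edge of $\BT$. By \ref{thm.units}, $f = a\xi/\eta$ with $a \in C^{*}$.

The image of $f$ is then $C \setminus aK$, so $L \subset aK$. As $1 \in L$, we get $a \in K$ and $L \subset K$. The two local fields have the same residue field and value group, and are therefore equal. Finally, replace $\xi$ with $a\xi$.
\end{proof}

\begin{Theorem} \label{thm.linear}
Let $\varphi \colon \Omega^{r}_{K} \to \Omega^{s}_{L}$ be holomorphic and non-constant. Then $q_{L} \leq q$ and $\lvert L^{*} \rvert \subset \lvert K^{*} \rvert$. If equality holds in both, then $L=K$ and
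\[
	\varphi = (\xi_{1} : \ldots : \xi_{s})
\]
with $K$-linearly independent $\xi_{i} \in V$. In particular, each non-constant holomorphic map $\Omega^{r}_{K} \to \Omega^{s}_{K}$ is induced by a surjective $K$-linear map $K^{r} \to K^{s}$.
\end{Theorem}

\begin{proof}
With the notation of \ref{sub.setup}, some quotient $u/u'$ is non-constant. By \eqref{eq.quotients}, each such quotient is $g \circ \pr_{E}$ with $\dim E = 2$ and a non-constant $g \colon \Omega(E) \to C \setminus L$. So \ref{prop.ranktwo} gives the first assertion. In case of equality it shows that $L=K$, and that each non-constant quotient of elements of $\EE$ is a quotient of two elements of $V$.

We may therefore normalize the coordinates so that $\EE$ contains two independent elements $\xi,\eta$ of $V$. Each non-zero $u \in \EE$ is then a homogeneous rational function of degree $1$. Choose $a \in K$ such that $\zeta = \xi + a\eta$ divides neither the numerator nor the denominator of $u$. Then $\zeta \in \EE$, and $u/\zeta$ has a pole along $\zeta = 0$. It is thus non-constant, and equals $\xi'/\eta'$ with $\xi',\eta' \in V$. Comparing poles, we find $\eta' \in K\zeta$, and so $u \in V$. Hence $\EE \subset V$.
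\end{proof}

\begin{Corollary} \label{cor.quotients}
Let $\Gamma \subset \mathrm{PGL}(r,K)$ and $\Gamma' \subset \mathrm{PGL}(s,K)$ be torsion-free discrete subgroups. Each non-constant holomorphic map $\Gamma \backslash \Omega^{r} \to \Gamma' \backslash \Omega^{s}$ is induced by a surjective linear map $K^{r} \to K^{s}$. If $r=s$, it is the unramified covering defined by some $\gamma \in \mathrm{PGL}(r,K)$ with $\gamma\Gamma\gamma^{-1} \subset \Gamma'$.
\end{Corollary}

\begin{proof}
The group $\Gamma'$ acts freely and properly discontinuously on the building, so $\Omega^{s} \to \Gamma' \backslash \Omega^{s}$ is a topological covering. By \ref{sub.lift} the given map lifts to a map $\Omega^{r} \to \Omega^{s}$, to which \ref{thm.linear} applies. If $r=s$, the lift is some $\gamma \in \mathrm{PGL}(r,K)$. For $\sigma \in \Gamma$, the map $\gamma\sigma$ is another lift, and hence lies in $\Gamma'\gamma$.
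\end{proof}

For isomorphisms this is Mustafin's rigidity conjecture, proved in \cite{Ber95}. The last assertion of the next corollary is due to Alon \cite{Alo} when all $r_{i}$ equal $2$.

\begin{Corollary} \label{cor.products}
Let $K_{1}, \dots, K_{t} \subset C$ be finite extensions of $K$, and let $X = \prod_{i} \Omega^{r_{i}}_{K_{i}}$ with all $r_{i} \geq 2$. Each holomorphic map $X \to \Omega^{s}_{L}$ depends on at most one factor. Each automorphism of $X$ is composed of an element of $\prod_{i} \mathrm{PGL}(r_{i},K_{i})$ and a permutation of equal factors.
\end{Corollary}

\begin{proof}
(i) Write $X = \Omega' \times Z$, where $\Omega'$ is one of the factors, and let $u$ be a unit on $X$. Fix $(z_{0},w_{0}) \in X$ such that $\lambda(z_{0})$ is a vertex. If $\lambda(z) = \lambda(z_{0})$, the function $w \mapsto u(z,w)/u(z_{0},w)$ has absolute value $1$. It is therefore constant, by \ref{thm.units} applied to each factor of $Z$. That is,
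\[
	u(z,w)\,u(z_{0},w_{0}) = u(z,w_{0})\,u(z_{0},w).
\]
These $z$ form an affinoid subdomain of $\Omega'$, so the identity holds for all $z$. Thus $u = a(z)b(w)$ with units $a$ and $b$.

(ii) Suppose that $u$ omits $1$ and that $b$ is non-constant. Then $a$ omits the image of $1/b$, which contains a disc. If $c$ lies in this disc, $1/(a-c)$ is bounded, so $a$ is constant. Hence a unit that omits $1$ depends on at most one factor.

(iii) Given a map $X \to \Omega^{s}_{L}$, define $\EE$ as in \ref{sub.setup}. By (ii), each quotient of non-zero elements of $\EE$ depends on at most one factor. If $u_{1}/u_{0}$ and $u_{2}/u_{0}$ were non-constant and depended on different factors, $u_{1}/u_{2}$ would depend on two. This proves the first assertion.

An automorphism of $X$ is therefore composed of isomorphisms between the factors. Theorem \ref{thm.linear}, applied to such an isomorphism and to its inverse, shows that the two fields agree and that the isomorphism is linear.
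\end{proof}

\section{Concluding remarks}

\subsection{} \label{rem.pencils} In characteristic zero, a pencil of hypersurfaces of degree at least $2$ with irreducible general member has at most four completely reducible members (\cite{Yuz09}, improving on \cite{PY08}). For nets, restrictions on the cross-ratio of four such members were obtained in arbitrary characteristic in \cite{KNP15}. These results concern rational functions, while the units on $\Omega$ are in general infinite products. We do not know whether the bound $q+1$ of Theorem \ref{thm.picard} can be replaced by $4$ when $\mathrm{char}(K)=0$. By \ref{ex.sharp}(ii), no smaller number works for all such $K$.

\subsection{} If $L \neq K$, Theorem \ref{thm.maps} reduces the problem to maps defined on $\Omega^{2}_{K}$, and these need not be linear. Let $n \geq 2$ be invertible in $L$, and let $K$ be the finite extension generated by all the $n$-th roots of all the elements of $L$. Then $z \mapsto z^{n}$ maps $\Omega^{2}_{K}$ to $\Omega^{2}_{L}$. So the degenerate maps are a real exception in \ref{thm.maps}. For $L \neq K$ we have not classified them, beyond the necessary conditions in \ref{thm.linear}.

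\begin{thebibliography}{FvdP04}

\bibitem[Alo]{Alo} G. Alon, \emph{Automorphisms of products of Drinfeld half planes}, arXiv:1703.00059.

\bibitem[Ber95]{Ber95} V. G. Berkovich, \emph{The automorphism group of the Drinfeld half-plane}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{321} (1995), 1127--1132.

\bibitem[Ber99]{Ber99} V. G. Berkovich, \emph{Smooth $p$-adic analytic spaces are locally contractible}, Invent. Math. \textbf{137} (1999), 1--84.

\bibitem[BL84]{BL84} S. Bosch and W. L\"utkebohmert, \emph{Stable reduction and uniformization of abelian varieties II}, Invent. Math. \textbf{78} (1984), 257--297.

\bibitem[Dri74]{Dri74} V. G. Drinfeld, \emph{Elliptic modules} (Russian), Mat. Sb. (N.S.) \textbf{94(136)} (1974), 594--627.

\bibitem[Dri76]{Dri76} V. G. Drinfeld, \emph{Coverings of $p$-adic symmetric regions}, Funct. Anal. Appl. \textbf{10} (1976), 107--115.

\bibitem[FY07]{FY07} M. Falk and S. Yuzvinsky, \emph{Multinets, resonance varieties, and pencils of plane curves}, Compos. Math. \textbf{143} (2007), 1069--1088.

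\bibitem[FvdP04]{FvdP04} J. Fresnel and M. van der Put, \emph{Rigid analytic geometry and its applications}, Birkh\"auser, Boston, 2004.

\bibitem[Gek20]{Gek20} E.-U. Gekeler, \emph{Invertible functions on non-archimedean symmetric spaces}, Algebra Number Theory \textbf{14} (2020), 2481--2504; arXiv:1904.00844.

\bibitem[Gek22]{Gek22} E.-U. Gekeler, \emph{On Drinfeld modular forms of higher rank II}, J. Number Theory \textbf{232} (2022), 4--32.

\bibitem[KNP15]{KNP15} G. Korchm\'aros, G. P. Nagy and N. Pace, \emph{$k$-nets embedded in a projective plane over a field}, Combinatorica \textbf{35} (2015), 63--74.

\bibitem[KW]{KW} S. Kurul and A. Werner, \emph{On endomorphisms of arrangement complements}, arXiv:1708.06260.

\bibitem[Lan19]{Lan19} A. Langer, \emph{Birational geometry of compactifications of Drinfeld half-spaces over a finite field}, Adv. Math. \textbf{345} (2019), 861--908.

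\bibitem[Mus78]{Mus78} G. A. Mustafin, \emph{Non-Archimedean uniformization} (Russian), Mat. Sb. (N.S.) \textbf{105(147)} (1978), 207--237.

\bibitem[PY08]{PY08} J. V. Pereira and S. Yuzvinsky, \emph{Completely reducible hypersurfaces in a pencil}, Adv. Math. \textbf{219} (2008), 672--688.

\bibitem[vdP82]{vdP82} M. van der Put, \emph{Les fonctions th\^eta d'une courbe de Mumford}, Groupe de travail d'analyse ultram\'etrique \textbf{9} (1981/82), Institut Henri Poincar\'e, Paris, 1983.

\bibitem[RTW13]{RTW13} B. R\'emy, A. Thuillier and A. Werner, \emph{Automorphisms of Drinfeld half-spaces over a finite field}, Compos. Math. \textbf{149} (2013), 1211--1224.

\bibitem[Yuz09]{Yuz09} S. Yuzvinsky, \emph{A new bound on the number of special fibers in a pencil of curves}, Proc. Amer. Math. Soc. \textbf{137} (2009), 1641--1648.

\end{thebibliography}

\end{document}
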